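# GALOIS GROUPS OF GAUDIN MODELS: THE ODD ORTHOGONAL AND SYMPLECTIC CASES

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The degeneration in general
3. Pencils of four-pointed curves
4. Separating the branch points
5. The general induction

References

## 1. Introduction

*1.1. The problem.*

Let $G$ be either $O(n,\mathbb C)$ with $n\ge 3$ odd, or $Sp(n,\mathbb C)$ with $n\ge4$ even, and let $V=\mathbb C^n$. On $V\otimes V$ let $s$ be the exchange of the factors, let $e$ be $n$ times the projection onto the invariant line, and put $\Omega=s-e$. For distinct points $z_1,\dots,z_k\in\mathbb C$, the *Gaudin Hamiltonians* are the operators

$$H_i=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}$$

on $V^{\otimes k}$. They commute with one another and with $G$, so they act on each multiplicity space

$$M_k(\lambda)=\operatorname{Hom}_G(V_\lambda,V^{\otimes k}).$$

For general $z$ they split this space into lines, which are permuted as the points move. The problem is to find the resulting monodromy group. Equivalently, we ask for the Galois group over $\mathbb C(z_1,\dots,z_k)$ of the field generated by the eigenvalues.

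This is also the Galois group of an enumerative problem, in the sense of [H]. For instance, the eigenlines among the invariants of the Lie algebra of $G$ correspond to self-dual rational curves with cusps at $z_1,\dots,z_k$.

*1.2. Conventions and notation.*

Put $\epsilon=1$ in the orthogonal case, $\epsilon=-1$ in the symplectic case, and $\kappa=(n-\epsilon)/2$.

A *diagram* is a Young diagram labelling an irreducible representation $V_\lambda$ of $G$. Thus its first two columns have at most $n$ boxes together if $\epsilon=1$, and it has at most $n/2$ rows if $\epsilon=-1$. The number of its boxes is $|\lambda|$, and a *corner* is a removable box. Two diagrams are *neighbors* if they differ by one box. Every $V_\mu$ is self-dual, and $V_\mu\otimes V$ is the sum of the $V_\nu$ over the neighbors $\nu$ of $\mu$, each taken once.

The content $\operatorname{ct}(a)$ of a box $a$ is its column number minus its row number. The Casimir element acts on $V^{\otimes j}$ as $2\kappa j+2\sum_{i<l}\Omega_{il}$, and on $V_\lambda$ as the scalar $c(\lambda)=2\sum_{a\in\lambda}(\kappa+\operatorname{ct}(a))$. For neighbors we set

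$$x(\mu,\nu)=\tfrac12\bigl(c(\nu)-c(\mu)\bigr)=\pm\bigl(\kappa+\operatorname{ct}(a)\bigr),$$

according as $\nu$ is obtained by adding or removing the box $a$. We use Hermitian products invariant under a compact form of $G$, so that the $\Omega_{ij}$ are self-adjoint.

The space $M_k(\lambda)$ is nonzero exactly when $k-|\lambda|$ is even and nonnegative. We then call $\lambda$ *short* at level $k$ if $|\lambda|<k$, and *full* if $|\lambda|=k$. For full $\lambda$ the operators $e_{ij}$ vanish on $M_k(\lambda)$, and the model is that of the general linear group. The short diagrams are the ones particular to $G$.

*1.3. Earlier work and results.*

For the general linear group, Mukhin, Tarasov and Varchenko [MTV] identified the eigenlines with the fibers of the Wronski map. White [W] took up the question of the Galois group and computed the part of the monodromy that comes from real configurations. For any semisimple Lie algebra this part is an action of the pure cactus group on a crystal [HKRW], which bounds the Galois group from below. Liao and Rybnikov [LR] used the cactus group to show, again for the general linear group, that the Galois group is at least alternating in many cases. Hooks and self-conjugate diagrams are exceptions.

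For our groups, Lu, Mukhin and Varchenko proved that the spectrum is generically simple [LMV1]. They described it by self-dual spaces of polynomials in [LMV2], in parallel with Rybnikov's description by opers [R]. For $n=3$ the monodromy is transitive by [LO]. We know of no earlier determination of the group.

We show that **for every $k$ and every short $\lambda$, the Galois group is the full symmetric group on the $\dim M_k(\lambda)$ eigenlines.** The same then holds for self-dual rational curves with prescribed cusps in $\mathbb P^m$, for every $m\ge3$. We do not determine the group for full diagrams.

The proof lets the pointed line degenerate to a chain of rational curves, as in [AFV] and [LMV1]. The limiting eigenbasis and the relation (3.1) below are those of Nazarov's orthogonal form for the Brauer algebra [N]. The search for a simple transposition goes back to [H], and the induction along the branching graph resembles the one used for braid groups in [FLW]. What we add is an irreducibility statement for certain pencils, and a trace identity that forces their branch points to separate.

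*1.4. Plan of the paper.*

Section 2 sets up the degeneration. Section 3 treats the pencils, proves transitivity and works out the case of three points. Section 4 produces transpositions. Section 5 carries out the induction and applies it to curves.

## 2. The degeneration in general

*2.1. The covering and its special fiber.*

Affine changes of the coordinate $z$ do not affect the eigenlines. We therefore take $z_1=0$ and use the parameters $r_j=z_j/z_{j+1}$, for $2\le j\le k-1$. Since $\sum H_i=0$, it is enough to consider

$$K_j=z_jH_j=\sum_{i<j}\frac{\Omega_{ij}}{1-z_i/z_j}-\sum_{l>j}\frac{z_j/z_l}{1-z_j/z_l}\,\Omega_{jl},\qquad 2\le j\le k .$$

These commuting operators are regular at every $r\in\mathbb C^{k-2}$ at which no product of consecutive $r_j$ equals $1$. In particular the $r_j$ may vanish. At $r=0$, where the curve $(\mathbb P^1;z_1,\dots,z_k,\infty)$ has become a chain, $K_j$ equals

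$$J_j=\sum_{i<j}\Omega_{ij}.$$

Let $P_k(\lambda)$ be the set of *paths* $\emptyset=\lambda^0,\lambda^1,\dots,\lambda^k=\lambda$, in which consecutive diagrams are neighbors. Decomposing $V^{\otimes k}$ one factor at a time splits $M_k(\lambda)$ into lines indexed by $P_k(\lambda)$. On the line of a path, $J_j$ acts by $x(\lambda^{j-1},\lambda^j)-\kappa$.

These eigenvalues determine the path. To see this, we must check that for fixed $\mu$ the numbers $x(\mu,\nu)$ are distinct. Two addable boxes have different contents, and so do two corners. If $a$ is addable and $b$ is a corner, the difference of the two values is $2\kappa+\operatorname{ct}(a)+\operatorname{ct}(b)$. For two boxes lying in different columns of one diagram, the column numbers add up to at least $3$ and the row numbers to at most $n$. Hence

$$2\kappa+\operatorname{ct}(a)+\operatorname{ct}(b)\ge2. \tag{2.1}$$

If instead $a$ lies directly below $b$, the left side is odd for $\epsilon=1$ and positive for $\epsilon=-1$.

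Let $R_k$ be the Zariski open set where the $K_j$ are regular and have simple joint spectrum on $\bigoplus_\lambda M_k(\lambda)$. We have just seen that $0\in R_k$. The eigenlines form an unramified covering of $R_k$, with monodromy group

$$\Gamma_k\subset\prod_\lambda \operatorname{Sym}\bigl(P_k(\lambda)\bigr).$$

Deleting a proper subvariety does not change monodromy, so the group we want is the image of $\Gamma_k$ in $\operatorname{Sym}(P_k(\lambda))$. We write $\Gamma_k^0$ for the normal subgroup that fixes all paths ending in full diagrams.

On the hyperplane $r_{k-1}=0$, the operators $K_2,\dots,K_{k-1}$ are those of the model with $k-1$ points, and $K_k=J_k$. So $\Gamma_{k-1}$ is a subgroup of $\Gamma_k$, acting on the first $k-1$ steps of a path. Under this inclusion $\Gamma^0_{k-1}\subset\Gamma^0_k$.

The monodromy along the last coordinate axis gives a second subgroup $\Lambda_k\subset\Gamma_k$. This axis is a pencil of chains in which a single four-pointed component varies. With $t=r_{k-1}/(r_{k-1}-1)$, we have on it

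$$K_j=J_j\quad(j\le k-2),\qquad K_{k-1}=J_{k-1}+t\,\Omega_{k-1,k},\qquad K_k=J_k-t\,\Omega_{k-1,k}. \tag{2.2}$$

*2.2. The steps of the argument.*

We prove two statements together, for all $k\ge3$.

> $(A_k)$ If $\lambda$ is short, then $\Gamma^0_k$ acts on $P_k(\lambda)$ as the full symmetric group.
>
> $(B_k)$ If $\lambda$ is short and $\lambda'\ne\lambda$ is any other diagram at level $k$, then there is no $\Gamma_k$-equivariant map $P_k(\lambda')\to P_k(\lambda)$.

There are four steps.

- We find the orbits of $\Lambda_k$ and deduce that $\Gamma_k$ is transitive on each $P_k(\lambda)$.
- We settle $k=3$ by writing down a cubic.
- We move the pencil off the axis. On the axis many branch points coincide, and we show that one of them moves away from the rest.
- We use the transposition obtained in this way to pass from $k-2$ and $k-1$ to $k$.

## 3. Pencils of four-pointed curves

Put $W(\mu,\lambda)=\operatorname{Hom}_G(V_\lambda,V_\mu\otimes V\otimes V)$, so that

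$$M_k(\lambda)=\bigoplus_\mu M_{k-2}(\mu)\otimes W(\mu,\lambda).$$

The space $W(\mu,\lambda)$ is a sum of lines, one for each common neighbor $\nu$ of $\mu$ and $\lambda$. Let $x$ be the operator acting on the line of $\nu$ by $x(\mu,\nu)$, and let $s,e,\Omega$ act on the two factors $V$. By (2.2), we have to study the pencil $x+t\Omega$.

Let $\gamma=(c(\lambda)-c(\mu))/2$. The identity $sJ_{k-1}s=J_k-\Omega$ gives

$$sxs=\gamma-x-\Omega. \tag{3.1}$$

Hence the self-adjoint operator $D=x+(\Omega-\gamma)/2$ satisfies $sD=-Ds$. With $\tau=t-\frac12$ we have $x+t\Omega=D+\tau\Omega+\gamma/2$. Define a plane curve

$$C(\mu,\lambda):\qquad \chi(h,\tau)=\det(h-D-\tau\Omega)=0 .$$

When $W(\mu,\lambda)$ is a line there is no branching. The other curves are of two types.

**Type I:** $\mu\ne\lambda$. Here $e=0$ and there are exactly two common neighbors. The two eigenvalues of $x$ differ by at least $2$. This is clear if both steps add a box or both remove one, and it follows from (2.1) otherwise.

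The involution $s$ is not scalar, since otherwise $D=0$ and $x$ would be scalar. So $D$ exchanges the two eigenlines of $s$, its square is a scalar $\delta$, and

$$\chi=h^2-\tau^2-\delta .$$

Taking $\tau=-\frac12$ shows that $\delta\ge\frac34$. The curve is a smooth conic, simply branched at $\tau=\pm i\sqrt\delta$.

**Type II:** $\mu=\lambda$. Here $\gamma=0$, and $e$ has rank one. Write $e=w\langle w,\cdot\rangle$, with $\langle w,w\rangle=n$.

**Lemma 1.** *The curve $C(\lambda,\lambda)$ is irreducible, and it is smooth wherever $\tau\ne0$.*

*Proof.* Identify $W=W(\lambda,\lambda)$ with $\operatorname{End}_G(V_\lambda\otimes V)$. Then $w$ is a multiple of the identity, and the eigenlines of $x$ are spanned by the projections onto the summands $V_\nu$. So $w$ is a cyclic vector for $x$. Since $sw=\epsilon w$, the space $\mathbb C[D]w$ is stable under $D$, $s$ and $e$. It is therefore stable under $x$, and equals $W$.

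Let $W_+$ and $W_-$ be the eigenspaces of $s$ for $\epsilon$ and $-\epsilon$, of dimensions $d_+$ and $d_-$. Then $W_+=\mathbb C[D^2]w$. Put

$$p(U)=\det\bigl(U-D^2|_{W_+}\bigr),\qquad q(U)=p(U)\,\langle w,(U-D^2)^{-1}w\rangle .$$

The polynomial $q$ has degree $d_+-1$ and leading coefficient $n$. It is prime to $p$, because $w$ is cyclic for the self-adjoint operator $D^2$ on $W_+$.

Set $y=h+\epsilon\tau$ and $U=h^2-\tau^2$. On $W_+\oplus W_-$ we have

$$h-D-\tau\Omega=\begin{pmatrix}h-\epsilon\tau+\tau e&-D\\-D&y\end{pmatrix}.$$

Taking the Schur complement gives

$$\chi=y^{d_--d_+}\bigl(p(U)+\tau y\,q(U)\bigr).$$

Where $y\neq 0$, the functions $y,U$ are coordinates and $2\tau y=\epsilon(y^2-U)$. So the equation of the curve there is

$$y^2q(U)=Uq(U)-2\epsilon\,p(U).$$

The two polynomials in $U$ are coprime. Their degrees are $d_+-1$ and $d_+$, since $n\neq2\epsilon$, so their ratio is not a square. This part of the curve is therefore irreducible. It is smooth because $2yq(U)$ does not vanish on it.

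On the line $y=0$, the block matrix shows that $\chi$ is a constant times $\tau^{d_+-d_-}$. If the constant were zero, then taking $\tau=-\frac12$ would make $\epsilon/2$ an eigenvalue of $x$. But these eigenvalues are integers when $\epsilon=1$, and have absolute value at least $\frac32$ when $\epsilon=-1$. So the line meets the curve at most where $\tau=0$. ∎

**Lemma 2.** *Two paths in $P_k(\lambda)$ lie in the same orbit of $\Lambda_k$ if and only if their first $k-2$ steps agree. The subgroups $\Gamma_{k-1}$ and $\Lambda_k$ generate a group that is transitive on $P_k(\lambda)$.*

*Proof.* The first assertion restates the irreducibility of the curves $C(\mu,\lambda)$.

For the second, induction shows that $\Gamma_{k-1}$ is transitive on the paths with a given $\lambda^{k-1}$. Any two possible values $\nu\neq\nu'$ of $\lambda^{k-1}$ have a common neighbor at level $k-2$. This is $\lambda$ itself if $\lambda$ is short, and $\nu\cap\nu'$ if $\lambda$ is full. So $\Lambda_k$ joins a path through $\nu$ to a path through $\nu'$. ∎

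By transitivity, $(B_k)$ can be put as follows: for any $X\in P_k(\lambda)$ and $Y\in P_k(\lambda')$, some element of $\Gamma_k$ fixes $Y$ and moves $X$.

**The case $k=3$.** The only short diagram is $(1)$. On $W((1),(1))$ the eigenvalues of $x$ are $\kappa+1,\ \kappa-1,\ -\kappa$, and those of $\Omega$ are $1,\ -1,\ -2\kappa$. Conjugation by $s$ shows that $\chi(-h,-\tau)=-\chi(h,\tau)$. The cubic terms of $\chi$ are determined by $\Omega$, and the linear terms by the value at $\tau=-\frac12$. This gives

$$\chi=(h^2-\tau^2)(h+2\kappa\tau)-\left(\kappa^2+\tfrac34\right)h-\left(2\kappa^3-\tfrac52\kappa\right)\tau .$$

Its discriminant in $h$ has degree exactly three in $\tau^2$, and does not vanish at $\tau=0,\pm\frac12$. It therefore has a zero $\tau_1$ of odd order. The monodromy around $\tau_1$ is a transposition of $P_3((1))$.

The only full diagram with any branching is $(2,1)$, and its branch points satisfy $\tau^2=-\frac34$. At these points

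$$\chi=\left(h+\tfrac23\kappa\tau\right)^3+4\kappa\tau\left(1-\tfrac49\kappa^2\right).$$

This has distinct roots, since $\kappa\ne\frac32$. Thus the monodromy around $\tau_1$ is an element

$$g\in\Gamma_3^0,\qquad\text{acting as a transposition on }P_3((1)).$$

With Lemma 2 this proves $(A_3)$. Statement $(B_3)$ follows, since $\Gamma_3^0$ fixes all the other paths.

## 4. Separating the branch points

Let $\theta$ and $\nu$ be neighbors of a fixed diagram $\mu$. Write $\omega(\theta,\nu)$ for the diagonal entry of $\Omega$ on the line of $W(\theta,\nu)$ indexed by $\mu$. We need three facts:

$$\omega(\theta,\nu)=\omega(\nu,\theta),\qquad \sum_\nu\dim V_\nu\cdot\omega(\theta,\nu)=0, \tag{4.1}$$

$$\omega(\theta,\nu)=\frac1{x(\mu,\theta)+x(\mu,\nu)}\quad\text{for }\theta\ne\nu . \tag{4.2}$$

For the symmetry, regard $W(\theta,\nu)$ as the space of invariants in $V_\theta\otimes V\otimes V\otimes V_\nu$. The line of $\mu$ consists of those invariants that lie in $V_\mu\otimes V_\mu$. Reversing the four factors respects both $\Omega$ and this description.

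The sum in (4.1) is the trace on $V_\theta\otimes V\otimes V$ of $\Omega$ composed with the projection onto $V_\mu\otimes V$. It vanishes because the partial trace of $s-e$ over the last factor is zero.

Finally, for $\theta\neq\nu$ we have $\Omega=s$, and (3.1) reads $xs+sx=\gamma s-1$. Its diagonal entries give (4.2).

**Lemma 3.** *Let $\nu\ne\nu'$ be neighbors of $\mu$. Then $\omega(\theta,\nu)-\omega(\theta,\nu')$ is not constant as $\theta$ runs over the neighbors of $\mu$.*

*Proof.* By (4.1), a constant value would have to be zero. If $\mu$ has a third neighbor $\theta$, this contradicts (4.2). If it has none, then $\omega(\nu,\nu)=\omega(\nu,\nu')$ and (4.1) force $\omega(\nu,\nu')=0$, again contradicting (4.2). ∎

**Proposition 4.** *Let $k\ge5$, and assume $(A_{k-2})$ and $(B_{k-2})$. Let $\mu$ be short at level $k-2$, and let $\lambda\ne\mu$ have two neighbors $\nu,\nu'$ in common with $\mu$. Then for every $X\in P_{k-2}(\mu)$, some element of $\Gamma_k^0$ acts on $P_k(\lambda)$ as the transposition of $(X,\nu,\lambda)$ and $(X,\nu',\lambda)$.*

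*Proof.* Use the coordinates $r'=(r_2,\dots,r_{k-3})\in R_{k-2}$, $\rho=r_{k-2}$ and $t$. With $u_i=z_i/z_{k-2}$ we have

$$K_{k-1}=J_{k-1}+t\,\Omega_{k-1,k}+\rho\sum_{i\le k-2}u_i\Omega_{i,k-1}+O(\rho^2).$$

At $\rho=0$, the joint eigenspaces of $K_2,\dots,K_{k-2}$ on any $M_k(\lambda')$ are the spaces $Y\otimes W(\mu',\lambda')$, where $Y$ is an eigenline in $M_{k-2}(\mu')$. Let $\rho$ be small and let $t$ stay in a compact set omitting $1$. The spectral projections then deform these spaces holomorphically into summands stable under all the $K_j$.

Let $F(h,t,\rho)$ be the characteristic polynomial of $K_{k-1}+\kappa$ on one such summand. To first order in $\rho$, it is the characteristic polynomial of

$$x+t\Omega+\rho\,\pi\sum_{i\le k-2}u_i\Omega_{i,k-1} \tag{4.3}$$

on $Y\otimes W(\mu',\lambda')$, where $\pi$ is the projection along the other summands. At $\rho=0$ it defines $C(\mu',\lambda')$, up to a translation.

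*The velocity of a branch point.* Fix a branch point $t_0=\frac12+i\sqrt\delta$ of the conic $C(\mu,\lambda)$. Suppose that $F=F_h=0$ at $(h_0,t_0,0)$ for one of the summands. All the curves of Section 3 are smooth over $t_0$, so $F_t\ne0$ there. The nearby solutions of $F=F_h=0$ are given by Puiseux series in $\rho$, and along them $F_t\,dt+F_\rho\,d\rho=0$. Each of them therefore satisfies

$$t=t_0+\beta\rho+o(\rho),\qquad \beta=-\frac{F_\rho}{F_t}(h_0,t_0,0).$$

For fixed $\mu',\lambda',h_0$, the velocity $\beta$ is a holomorphic function of $(r',Y)$ on the covering of $R_{k-2}$. Let $\beta_Y$ be its germ at $r'=0$ on the sheet $Y\in P_{k-2}(\mu')$. Continuation along a loop with monodromy $\alpha$ carries $\beta_Y$ to $\beta_{\alpha Y}$. For the conic $C(\mu,\lambda)$ itself there is a single $h_0$, and we denote these germs by $b_X$.

*The germs $b_X$ are distinct.* At $r'=0$ the sum in (4.3) reduces to $\Omega_{k-2,k-1}$, which preserves the diagram at level $k-1$. So the perturbation is diagonal, with entries $\omega(\theta,\nu)$ and $\omega(\theta,\nu')$, where $\theta$ is the diagram of $X$ at level $k-3$. Up to the addition of a scalar, (4.3) is then $(1+\phi\rho)x+t\Omega$, with

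$$\phi=\frac{\omega(\theta,\nu)-\omega(\theta,\nu')}{x(\mu,\nu)-x(\mu,\nu')}.$$

Hence $b_X(0)=t_0\phi$. Because $\mu$ is short, every neighbor $\theta$ of $\mu$ occurs for some $X$. By Lemma 3, the map $X\mapsto b_X$ is not constant. Its fibers are permuted by $\Gamma_{k-2}$, so by $(A_{k-2})$ it is injective.

*They differ from the other velocities.* Suppose that $\beta_Y=b_X$, with $Y\in P_{k-2}(\mu')$ and $\mu'\ne\mu$. Any $\alpha\in\Gamma_{k-2}$ fixing $Y$ then satisfies $b_{\alpha X}=b_X$, and so fixes $X$. This contradicts $(B_{k-2})$.

*Conclusion.* Choose $r'$ near $0$ so that $b_X(r')$ differs from the values of the other $b_{X'}$ and of all the $\beta_Y$ with $\mu'\ne\mu$. Then take $\rho\ne0$ small. The summand deforming $X\otimes W(\mu,\lambda)$ has a simple branch point near $t_0$. No other summand of $M_k(\lambda)$ is branched at that point. Nor is any summand of $M_k(\lambda')$ with $\lambda'$ full, since there $\mu'$ is full and so differs from $\mu$. A loop in the $t$-line running from $0$ to this point, circling it closely and returning has the required monodromy. ∎

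## 5. The general induction

Let $k\ge4$, and assume $(A_j)$ and $(B_j)$ for $3\le j<k$. Fix a short $\lambda$. Its *predecessors* are its neighbors $\nu$, regarded at level $k-1$. We identify $P_{k-1}(\nu)$ with the set of paths to $\lambda$ through $\nu$. Lemma 2 has the following consequence.

> $(*)$ If a class of a $\Gamma_k$-invariant equivalence relation on $P_k(\lambda)$ contains some $P_{k-1}(\nu)$ and some orbit of $\Lambda_k$, then it is all of $P_k(\lambda)$.

Indeed, such a class is stable under both $\Gamma_{k-1}$ and $\Lambda_k$.

*5.1. Proof of $(A_k)$.*

It suffices to show that $\Gamma_k$ induces at least the alternating group and that $\Gamma_k^0$ induces an odd permutation. For then $\Gamma^0_k$ induces a normal subgroup of the symmetric group containing an odd element, which is the whole group.

In the first two cases below, call two paths equivalent if they are equal or if $\Gamma_k$ induces their transposition.

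**Case 1:** *there is a $\mu\ne\lambda$ with $|\mu|\le k-4$ having two neighbors $\nu,\nu'$ in common with $\lambda$.*

Then $\mu\neq\emptyset$, so $k\ge5$. Proposition 4 gives an element of $\Gamma_k^0$ transposing a path $Y$ through $\nu$ and a path $Y'$ through $\nu'$. The diagram $\nu$ is short at level $k-1$. By $(B_{k-1})$, some element of $\Gamma_{k-1}$ fixes $Y'$ and moves $Y$. So the class of $Y$ contains two elements of $P_{k-1}(\nu)$, and by $(A_{k-1})$ it contains them all. It also contains the $\Lambda_k$-orbit $\{Y,Y'\}$, and $(*)$ applies.

This case includes the following diagrams.

- If $\lambda$ has at least two corners, we obtain $\mu$ by removing two of them.
- Suppose that $\lambda$ is a nonempty rectangle with $|\lambda|\le k-4$, other than $(1)$ or the column $(1^n)$. Add a box to the first row if $\lambda$ has several rows, and begin a second row otherwise. The result is a diagram with two corners, and we obtain $\mu$ by removing the old corner.
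- If $\lambda=(1)$ and $k\ge7$, we take $\mu=(2,1)$.

**Case 2:** *$\lambda$ is $\emptyset$, or $(1^n)$, or a rectangle with $k-2$ boxes.*

Now $\lambda$ has exactly one short predecessor $\nu$. By $(A_{k-1})$, the group $\Gamma_{k-1}^0$ induces every transposition of $P_{k-1}(\nu)$ while fixing the other paths to $\lambda$. For $\emptyset$ and $(1^n)$ there are no other paths. For a rectangle, a path whose last two steps add a domino passes through $\nu$ and is a $\Lambda_k$-orbit by itself. So $(*)$ applies.

**Case 3:** *$k=5$ and $\lambda=(1)$.*

The predecessors $\emptyset$, $(2)$ and $(1,1)$ have $3$, $6$ and at most $6$ paths. The element $g$ acts on each of these three sets as a transposition, so it is odd on $P_5((1))$.

Let $N$ be the kernel of the action of $\Gamma_4$ on $P_4((1,1))$. Suppose that $N$ acted trivially on $P_4((2))$. By $(A_4)$ we would get a surjection, hence an isomorphism, from $\operatorname{Sym}(P_4((1,1)))$ to $\operatorname{Sym}(P_4((2)))$. It takes a transposition to a transposition, so it is induced by a bijection. This contradicts $(B_4)$.

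Thus $N$ induces a nontrivial normal subgroup of $\operatorname{Sym}(P_4((2)))$. Its second derived subgroup acts as the alternating group on $P_4((2))$ and trivially on the other two sets.

Now use the equivalence relation generated by lying in the support of a $3$-cycle induced by $\Gamma_5$. One class contains $P_4((2))$. In particular it contains the path $\emptyset,(1),(2),(3),(2),(1)$, which is a $\Lambda_5$-orbit. By $(*)$ there is only one class, so the $3$-cycles generate the alternating group.

These cases exhaust the short diagrams, and $(A_k)$ is proved.

*5.2. Proof of $(B_k)$.*

A short diagram at any level $j\ge3$ has at least three paths, since it can be reached through $(1)$ at level $3$. Suppose that $f:P_k(\lambda')\to P_k(\lambda)$ is equivariant, with $\lambda'\ne\lambda$. By $(A_k)$, the group $\Gamma_k^0$ has no fixed point in $P_k(\lambda)$, so $\lambda'$ is short. Applying $(A_k)$ to both diagrams shows that $f$ is a bijection.

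The map $f$ matches the orbits of $\Gamma_{k-1}$. By $(B_{k-1})$, the diagrams $\lambda$ and $\lambda'$ have the same short predecessors. In particular they have the same neighbors of least size. A diagram with at least two corners is the union of those neighbors. Two distinct rectangles of equal size can share all but one box only if they are $(2)$ and $(1,1)$. Hence $\lambda$ and $\lambda'$ are two of $\emptyset$, $(2)$, $(1,1)$.

On the paths through $(1)$ at level $k-1$, the map $f$ commutes with the full symmetric group of $P_{k-1}((1))$. It therefore changes only the last diagram of such a path. It also preserves the sizes of $\Lambda_k$-orbits.

A path ending in $(2),(1),(2)$ has an orbit of size three. If its last diagram is replaced by $\emptyset$ or $(1,1)$, the orbit has size at most two. Likewise, a path ending in $(1,1),(1),(1,1)$ has an orbit of size at least two, while one ending in $(1,1),(1),\emptyset$ is fixed. So $f$ cannot exist, and $(B_k)$ is proved.

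For $k\le2$ every nonzero $M_k(\lambda)$ is a line. We have therefore established the following.

**Theorem.** *Let $G$ be $O(n,\mathbb C)$ with $n\ge3$ odd, or $Sp(n,\mathbb C)$ with $n\ge4$ even, and let $V_\lambda$ occur in $V^{\otimes k}$ with $|\lambda|<k$. Then the Galois group of the Gaudin Hamiltonians on $\operatorname{Hom}_G(V_\lambda,V^{\otimes k})$, over $\mathbb C(z_1,\dots,z_k)$, is the full symmetric group on their eigenlines.*

*5.3. Self-dual curves.*

A nondegenerate map $f:\mathbb P^1\to\mathbb P^m$ is *self-dual* if some isomorphism $\mathbb P^m\cong\mathbb P^{m*}$ carries each point $f(z)$ to the osculating hyperplane at $z$. Fix $m\ge3$. We consider self-dual maps of degree $m+k$ with a cusp of vanishing sequence $(0,2,3,\dots,m,m+2)$ at each of $z_1,\dots,z_k$, up to automorphisms of $\mathbb P^m$. By the Plücker formula such a map has no other inflection.

Take $G=O(m+2)$ for $m$ odd and $G=Sp(m)$ for $m$ even, and let $\mathfrak g$ be its Lie algebra. We use the following result of [R, Main Theorem] and [LMV2, §4].

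> The $H_i$ belong to a commutative algebra of operators on $(V^{\otimes k})^{\mathfrak g}$, whose generators depend rationally on $z$. The joint eigenvalues of this algebra are in bijection with the curves just described. Up to a common factor, the coordinates of a curve are the solutions of a differential equation of order $m+1$, whose coefficients are given by the corresponding eigenvalues.

Where the $H_i$ have simple joint spectrum, their eigenlines are those of the whole algebra. So the curves and the eigenlines have the same monodromy.

For $k$ even, $(V^{\otimes k})^{\mathfrak g}=M_k(\emptyset)$. For $k$ odd it is $M_k((1^n))$ in the orthogonal case and zero in the symplectic case. Whenever this space has dimension greater than one, the diagram is short and the Theorem applies.

**Corollary.** *For all $m\ge3$ and all $k$, the monodromy group of the self-dual rational curves of degree $m+k$ in $\mathbb P^m$ with cusps at $k$ general points of $\mathbb P^1$ is the full symmetric group on $\dim (V^{\otimes k})^{\mathfrak g}$ letters. When there are five or more such curves, they cannot be expressed by radicals in terms of the points.*

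**Example.** For $m=3$ the self-dual curves are the contact curves. With $k=4,5,6,7,8,9$ cusps the groups are

$$S_3,\quad S_1,\quad S_{15},\quad S_{15},\quad S_{105},\quad S_{190}.$$

For $m=4$ they are the null curves on a smooth quadric threefold. With $k=4,6,8,10$ cusps the groups are

$$S_3,\quad S_{14},\quad S_{84},\quad S_{594}.$$

**Remark.** The Theorem does not extend as it stands to even orthogonal groups. Since $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the eigenvalues on the $O(4)$-invariants in $V^{\otimes4}$ have the form $2h,\ h+h',\ 2h'$, with $h$ and $h'$ conjugate. The monodromy fixes the middle one.
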